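\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbf R}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Equidistribution of mass in singular weight]{Equidistribution of
mass for Siegel modular forms of singular weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holomorphic quantum unique ergodicity predicts that the mass of a Hecke
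eigenform becomes equidistributed as its weight grows. We prove this,
unconditionally, for all vector valued Siegel eigenforms of level one and
singular weight, in every degree in which such forms exist. The theory of
theta series with pluriharmonic coefficients reduces the problem to showing
that Hecke eigenfunctions on a definite orthogonal group do not concentrate
along rational subspaces. We deduce this from a count of the poles of a
quotient of two local $L$-factors. Without the Hecke condition the
equidistribution statement is false.
\end{abstract}
\maketitle

\section{Introduction}

The quantum unique ergodicity conjecture of Rudnick and Sarnak \cite{RS}
asserts that Laplace eigenfunctions of large eigenvalue on a compact
negatively curved manifold have equidistributed mass. Its counterpart for
holomorphic Hecke eigenforms on the modular surface was formulated by Luo
and Sarnak \cite{LS} and proved by Holowinsky and Soundararajan \cite{HS}.

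For Siegel modular forms of degree $n>1$ the two tools of that proof are
missing. There is no triple product formula, and the Fourier coefficients
are not multiplicative. Cogdell and Luo \cite{CL} proved equidistribution on
average over a basis of cusp forms. Liu, and Katsurada and Kim, tested the
mass of Ikeda lifts against certain Eisenstein series (see the account in
\cite[\S1]{JLS}). J\"a\"asaari, Lester and Saha \cite{JLS} proved
equidistribution for Saito--Kurokawa lifts under the Generalized Riemann
Hypothesis. We are not aware of an earlier result, conditional or not, that
covers all the eigenforms in infinitely many nonzero spaces of Siegel modular
forms of a degree $n>1$.

To state the problem, let $\Gamma=Sp_{2n}(\Z)$ act on the Siegel half space
$\mathbf H_n$ of matrices $Z=X+iY$, and let $\mu$ be the invariant probability
measure on $\Gamma\backslash\mathbf H_n$. Let $(\rho,E_\rho)$ be the
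irreducible representation of $GL_n(\C)$ of highest weight
$k_1\ge\dots\ge k_n$, with a $U(n)$-invariant hermitian norm. A modular form
of weight $\rho$ is a holomorphic map $F:\mathbf H_n\to E_\rho$ with
$$F\bigl((AZ+B)(CZ+D)^{-1}\bigr)=\rho(CZ+D)F(Z)\qquad\text{for }
\begin{pmatrix}A&B\\C&D\end{pmatrix}\in\Gamma .$$
The function $|F|^2(Z)=\|\rho(Y^{1/2})F(Z)\|^2$ is $\Gamma$-invariant. If it
is integrable and $F\neq0$, we put
$$\mu_F=\Bigl(\int|F|^2\,d\mu\Bigr)^{-1}|F|^2\,d\mu .$$

\medskip\noindent
{\bf Conjecture.} {\it Let $F_j$ be square integrable Hecke eigenforms of
degree $n$ whose weights satisfy $k_1\to\infty$. Then $\mu_{F_j}\to\mu$
against bounded continuous functions.}
\medskip

For scalar valued cusp forms this is the conjecture of \cite{CL} and
\cite[Conjecture 1.1]{JLS}. We have worded it so as to include the whole
holomorphic discrete spectrum.

The weight $\rho$ is called {\it singular} if $2k_n<n$. In this paper we
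prove the conjecture for all singular weights (Theorem \ref{main}). No
relation among $k_1,\dots,k_{n-1}$ is imposed, and nothing is assumed about
the Hecke eigenvalues. Nonconstant forms of singular weight exist exactly
when $n\ge9$. For example, when $n\geq 9$ the forms of weight
$(\nu+4,4,\dots,4)$ correspond to the spherical harmonics of degree $\nu$ on
$S^7$ that are invariant under the Weyl group of $E_8$. For large even $\nu$
they form a space of dimension $\asymp\nu^6$. Singular forms are square
integrable but never cuspidal, so our result does not settle the scalar
cuspidal case of the conjecture.

By a theorem of Freitag, every form of singular weight is a combination of
theta series of lattices of rank $m=2k_n$ with pluriharmonic coefficients.
This correspondence respects the Hecke operators, and we use it to move the
problem to the definite orthogonal group $O(m)$. (For harmonics on $S^2$ such
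a passage was used in the opposite direction in \cite{BSS}.) As in
\cite{LS,JLS} we are led to shifted sums of Fourier coefficients, and as in
\cite{Ho} we estimate these by absolute values. The saving comes from the
fact that the coefficients are supported on matrices of rank at most $m<n$, a
variety which no translation preserves. We prove only a lower bound for the
limit measure, and conclude by comparing it with an upper bound for the total
mass.

This argument works provided that the pluriharmonic polynomials do not
concentrate along a rational subspace, and it is here that the Hecke
operators are needed. Their use to exclude concentration goes back to
\cite{RS}. The subgroups $O(u)\times O(m-u)$ that we meet include very large
ones, which are a known obstacle to such arguments; see \cite{SS}, and
\cite{FS} for a sequence of lifts on hyperbolic $4$-manifolds. We treat all of
them at once in Proposition \ref{nodiscrete}. Its proof uses a generating
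series which for $u=1$ is the one studied by Murase and Sugano \cite{MS}.

\section{Equidistribution}

We begin with notation and with the known results that will be used. Let
$m<n$ be a positive multiple of $8$. Let $V=\Q^m$ carry the standard scalar
product, let $G=O(V)$ be its group of rational isometries, and let $\cL$ be
the set of even unimodular lattices in $V$. Every even unimodular positive
definite lattice of rank $m$ occurs in $\cL$, and $G\backslash\cL$ is finite.
For a lattice $M$ we write $c(M)$ for its covolume and $[M]$ for its class.
We view $M^n$ as a subset of $M_{m,n}(\R)$ and put $|x|^2=\tr(x^tx)$. Implied
constants may always depend on $n$.

Let $U$ be a quadratic space of dimension $d$ over $\Q_p$ which has Witt index
$r=[d/2]$ and contains self-dual lattices. (For $p=2$ we need only
$U=V\otimes\Q_2$ and even lattices.) For two self-dual lattices put
$$\dist(L,L')=\log_p[L:L\cap L'].$$
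Their relative position is given by integers $a_1\ge\dots\ge a_r\ge0$ with sum
$\dist(L,L')$. The number of $L'$ in a given position relative to $L$ is
$\ll_d p^{\sum a_i(d-2i)}$. Summing over the positions gives the first of the
following two bounds, and the second is elementary. Both are uniform in $p$:
\begin{equation}\label{counts}
\begin{split}
\#\{L':\dist(L,L')=l\}&\ll_d p^{l(d-2)},\\
\#\{C\subset L:[L:C]=p^l\}&\ll_d p^{l(d-1)}.
\end{split}
\end{equation}

The Hecke algebra of $O(U)$ acts on functions of self-dual lattices. It is
spanned by the operators that sum over the lattices in a given relative
position. The Satake isomorphism identifies it with the algebra of Laurent
polynomials in $\beta_1,\dots,\beta_r$ that are invariant under permutations
and inversions. If $\cT_l$ denotes summation over all lattices at distance
$l$, then for odd $p$ one has (\cite[Part A, \S6]{GPR}, \cite[\S1]{MS})
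\begin{equation}\label{heckeseries}
\sum_{l\ge0}\cT_l\,t^l=\prod_{i=1}^{r}
\frac{1-p^{2i-2}t^2}{(1-\beta_ip^{d/2-1}t)(1-\beta_i^{-1}p^{d/2-1}t)} .
\end{equation}

Now let $k_n=m/2$ and write $\rho=\det^{m/2}\otimes\rho_0$. Then $\rho_0$ is a
polynomial representation of degree $|\rho_0|=\sum_i(k_i-k_n)$. Let $W_\rho$
be the space of polynomial maps $P:M_{m,n}(\R)\to E_\rho$ such that
$$P(xa)=\rho_0(a^t)P(x)\quad(a\in M_n(\R)),\qquad
\sum_{s=1}^m\frac{\partial^2P}{\partial x_{si}\,\partial x_{sj}}=0
\quad(1\le i,j\le n).$$
We put
$$h_P(x)=\|P(x)\|^2e^{-2\pi|x|^2},\qquad \|P\|^2=\int h_P(x)\,dx .$$
The function $h_P$ is right $O(n)$-invariant, and $G$ acts unitarily on
$W_\rho$ by $(\gamma P)(x)=P(\gamma^{-1}x)$. Let $\cA_\rho$ be the space of
$G$-equivariant maps $f:\cL\to W_\rho$, and put $\|f\|=\max_L\|f(L)\|$. The
Hecke algebras of the groups $O(V\otimes\Q_p)$ act on $\cA_\rho$ and can be
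simultaneously diagonalized. The theta series of $f$ is
$$\Theta(f)(Z)=\sum_{[L]}\frac1{|O(L)|}\sum_{x\in L^n}
f(L)(x)\,e^{\pi i\tr(x^txZ)},$$
a modular form of weight $\rho$. We quote two facts about it.

\begin{itemize}
\item[(A)] If there is a nonconstant modular form of weight $\rho$ with
$2k_n<n$, then $m=2k_n$ is a positive multiple of $8$, and every modular form
of weight $\rho$ lies in $\Theta(\cA_\rho)$ (\cite{F1,We}; see also
\cite{F3}).
\item[(B)] For each $p$ there is a surjective homomorphism from the spherical
Hecke algebra of $Sp_{2n}(\Q_p)$ to that of $O(V\otimes\Q_p)$ for which
$\Theta$ is equivariant (\cite{F2,Ra}).
\end{itemize}
By (B), distinct joint eigenspaces of $\cA_\rho$ are mapped to distinct joint
eigenspaces. Hence every nonconstant Hecke eigenform of singular weight is
$\Theta(f)$ for a Hecke eigenfunction $f$.

\medskip
We next describe the Fourier coefficients of $F=\Theta(f)$, for any
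$f\in\cA_\rho$. Write
$$\widetilde F(Z)=\rho(Y^{1/2})F(Z)=\sum_Ta(T,Y)\,e^{\pi i\tr(TX)} .$$
Only even matrices $T$ of rank at most $m$ occur. For a lattice $M\subset V$
put
$$\cX_M=\{x\in M^n:x\Z^n=M\},\qquad B(M)=\sum_{L\in\cL,\ L\supset M}f(L).$$
Two rational matrices $x$ of rank $m$ have the same Gram matrix $x^tx$ exactly
when they lie in one $G$-orbit. So each $T$ of rank $m$ that occurs determines
a class $[M]$, and equals $x^tx$ for exactly $|O(M)|$ elements $x\in\cX_M$.
Collecting the terms $\gamma x$ in $\Theta(f)$, we find that the coefficient
of $e^{\pi i\tr(TZ)}$ is $B(M)(x)$. Therefore
\begin{equation}\label{coefficient}
\|a(x^tx,Y)\|^2=(\det Y)^{m/2}\,h_{B(M)}(xY^{1/2})\qquad(x\in\cX_M).
\end{equation}
Let $F_M$ be the part of $\widetilde F$ made up of these terms.

Put $\kappa=\prod_{i=0}^{m-1}\zeta(n-i)^{-1}$ and
$$N_M(f)=\frac{\kappa\,\|B(M)\|^2}{|O(M)|\,c(M)^n},\qquad
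N(f)=\sum_{[M]}N_M(f).$$
If $s(M)$ is the number of $L\in\cL$ that contain $M$, then
$\|B(M)\|\le s(M)\|f\|$. Counting the triples $(L,L',M)$ with
$M\subset L\cap L'$ modulo $G$ gives
\begin{equation}\label{tail}
\sum_{[M]}\frac{\kappa\,s(M)^2}{|O(M)|\,c(M)^n}
=\sum_{[L]}\frac1{|O(L)|}\sum_{L'\in\cL}[L:L\cap L']^{-n},
\end{equation}
which is finite by (\ref{counts}). Thus the series $N(f)$ is majorized by
$\|f\|^2$ times a convergent series that does not depend on $\rho$. Since
$B(L)=f(L)$ for $L\in\cL$, we also have $N(f)\asymp\|f\|^2$.

\medskip
Our first task is to sum (\ref{coefficient}) over $x$. For a lattice
$M\subset V$ with dual $M^*$ and for $\xi\in M_{m,n}(\R)$ put
$$\lambda_M(\xi)=\inf\{|v^t\xi|:0\ne v\in M^*\}.$$
We say that a sequence of functions $h_j\ge0$ on $M_{m,n}(\R)$ {\it spreads}
if it is bounded in $L^1$ and
$$\lim_{j\to\infty}\int_{\lambda_M(\xi)\le R}h_j(\xi)\,d\xi=0
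\qquad\text{for every }R>0 .$$
This does not depend on $M$, because any two lattices in $V$ are
commensurable.

Let $\cP$ be the cone of positive definite $n\times n$ matrices, and fix
$\psi\in C_c(\cP)$ with $\psi\ge0$. For a continuous, integrable, right
$O(n)$-invariant function $h\ge0$ and a countable set $\cX$ of matrices put
$$I(h,\cX)=\int_{\cP}\psi(Y)(\det Y)^{m/2}\sum_{x\in\cX}h(xY^{1/2})\,dY .$$
With $X$ running over the torus of real symmetric matrices modulo integral
ones, (\ref{coefficient}) gives
\begin{equation}\label{parseval}
\iint\psi(Y)\|F_M(X+iY)\|^2\,dX\,dY=\frac{I(h_{B(M)},\cX_M)}{|O(M)|}.
\end{equation}

\begin{lemma}\label{riemann}
Let $h$ and $h_j$ be functions as above, and let $M\subset V$ be a lattice.
\begin{itemize}
\item[(a)] If $\cX\subset M^n$ consists of matrices of rank $m$, then
$I(h,\cX)\ll_\psi c(M)^{-n}\int h$, uniformly in $M$.
\item[(b)] If $(h_j)$ spreads, then
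$I(h_j,\cX_M)=\kappa\,c(M)^{-n}\int\psi\int h_j+o(1)$.
\item[(c)] If $(h_j)$ spreads and a nonzero polynomial with rational
coefficients vanishes on $\cX\subset\cX_M$, then $I(h_j,\cX)\to0$.
\end{itemize}
\end{lemma}

{\it Proof.} Choose $\Psi\in C_c(GL_n(\R))$, $\Psi\geq0$, such that
$g\mapsto gg^t$ carries $\Psi(g)\,dg$ to $\psi(Y)\,dY$, where $dg$ is Lebesgue
measure. For $x$ of rank $m$ let $\omega(x,\xi)\,d\xi$ be the image of
$|\det g|^m\Psi(g)\,dg$ under the linear surjection $g\mapsto xg$. The density
$\omega$ is continuous in both variables, and
$$I(h,\cX)=\int h(\xi)D_\cX(\xi)\,d\xi,\qquad
D_\cX(\xi)=\sum_{x\in\cX}\omega(x,\xi).$$
We have $\omega(ax,a\xi)=|\det a|^{-n}\omega(x,\xi)$ for $a\in GL_m(\R)$, and
$\omega(x,\xi)=0$ unless $x\in\xi\,(\operatorname{supp}\Psi)^{-1}$. The map
$x\mapsto xg$ has Jacobian $|\det g|^m$, so that
$\int\omega(x,\xi)\,dx=\int\psi$ for every $\xi$ of rank $m$.

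Write such a $\xi$ as $a\xi_0$, where $a=(\xi\xi^t)^{1/2}$ and $\xi_0$ has
orthonormal rows. Then
\begin{equation}\label{sum}
D_\cX(\xi)=(\det a)^{-n}\sum_{y\in a^{-1}\cX}\omega(y,\xi_0).
\end{equation}
The functions $\omega(\cdot,\xi_0)$ are uniformly bounded and equicontinuous,
and they are supported in one compact set of matrices of rank $m$.

If (\ref{sum}) is not zero, the lattice $a^{-1}M$ contains $m$ independent
vectors of bounded length, so its covering radius is bounded. The number of
nonzero terms is then $\ll c(a^{-1}M)^{-n}$. Hence
$D_\cX(\xi)\ll_\psi c(M)^{-n}$, which proves (a).

The dual of $a^{-1}M$ is $aM^*$, whose shortest nonzero vector has length
$\lambda_M(\xi)$. By the transference theorem the covering radius of $a^{-1}M$
is $O(\lambda_M(\xi)^{-1})$. If $\cX$ consists of the matrices of rank $m$ in
a residue class modulo $QM^n$, then (\ref{sum}) is therefore a Riemann sum,
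and
\begin{equation}\label{residue}
D_\cX(\xi)\longrightarrow Q^{-mn}c(M)^{-n}\int\psi
\qquad\text{as }\lambda_M(\xi)\to\infty .
\end{equation}

A matrix $x\in M^n$ lies in $\cX_M$ if and only if its columns span $M/qM$ for
every prime $q$. For one $q$ this condition has density
$\prod_{i=0}^{m-1}(1-q^{i-n})$. We impose it for $q\le q_0$ by means of
(\ref{residue}). A matrix that violates it for some $q>q_0$ has its columns in
one of the $O(q^{m-1})$ sublattices of index $q$. By the bound used for (a),
all these matrices together contribute
$\ll c(M)^{-n}\sum_{q>q_0}q^{m-1-n}$, which tends to $0$ as $q_0\to\infty$.
Thus $D_{\cX_M}(\xi)\to\kappa\,c(M)^{-n}\int\psi$ as
$\lambda_M(\xi)\to\infty$. Since $D_{\cX_M}$ is bounded, (b) follows.

In the situation of (c), the set $\cX$ meets only $O(q^{mn-1})$ classes modulo
$qM^n$ for each large prime $q$. Hence (\ref{residue}) gives $D_\cX(\xi)\to0$
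as $\lambda_M(\xi)\to\infty$, and (c) follows in the same way. \qed

\medskip
We can now bound the total mass. The following inequality is one half of an
inner product formula of Rallis type (compare \cite{Li}). We give a proof that
is valid in the whole range $m<n$.

\begin{proposition}\label{norm}
For every $f\in\cA_\rho$ the form $F=\Theta(f)$ is square integrable, and
$\int|F|^2\,d\mu\le N(f)$.
\end{proposition}

{\it Proof.} Take $\int\psi=1$ and put
$$J(\epsilon)=\iint\psi(Y)\,|F|^2(X+i\epsilon Y)\,dX\,dY .$$
Expanding horospheres equidistribute \cite[\S2.2]{KM}: if $|F|^2$ is replaced
here by $\phi\in C_c(\Gamma\backslash\mathbf H_n)$, the integral tends to
$\int\phi\,d\mu$ as $\epsilon\to0$. Taking $0\le\phi\le|F|^2$ we obtain
$\int|F|^2\,d\mu\le\liminf J(\epsilon)$. So it is enough to show that
$J(\epsilon)\to N(f)$. We expand $J(\epsilon)$ by Parseval's formula.

By (\ref{coefficient}), the class $[M]$ contributes
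$I(h_\epsilon,\cX_M)/|O(M)|$, where
$h_\epsilon(\xi)=\epsilon^{mn/2}h_{B(M)}(\epsilon^{1/2}\xi)$. These functions
have integral $\|B(M)\|^2$. They spread as $\epsilon\to0$, because $\lambda_M$
is homogeneous of degree one and positive almost everywhere. By Lemma
\ref{riemann} the contribution is $O(N_M(f))$ and tends to $N_M(f)$. By
dominated convergence, the matrices $T$ of rank $m$ contribute $N(f)+o(1)$.

It remains to consider the $T$ of rank $r<m$. Put $R=\epsilon^{-1/2}$. For
every $K>0$ their contribution is
\begin{equation}\label{lowrank}
\ll_{f,\psi,K}R^{-mn}\sum_{[L],[L']}\ \sum_y(1+|y|/R)^{-K},
\end{equation}
where $y=\binom{x}{x'}\in(L\oplus L')^n$ runs through the pairs for which
$x^tx=x'^tx'$ has rank $r$. For $r=0$ this tends to $0$, so let $r\ge1$.

The columns of $y$ span a space of dimension $r$ which is totally isotropic
for the split form $|v|^2-|v'|^2$ on $V\oplus V$. Let $\Lambda$ be its
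intersection with $L\oplus L'$, and let $c(\Lambda)$ be the Euclidean covolume
of $\Lambda$. For $R'\geq1$, the number of $y$ with $|y|\le R'$ that give a
fixed $\Lambda$ is zero unless $c(\Lambda)\le R'^{\,r}$, and in that case it
is $\ll(R'^{\,r}/c(\Lambda))^n$.

The series $\sum_\Lambda c(\Lambda)^{-s}$ is an Eisenstein series on $O(m,m)$.
By Godement's criterion \cite{Bo} it converges for $s>2m-r-1$. Taking
$s=\max(n,2m-r)$, we see that the number of all $y$ with $|y|\le R'$ is
$\ll R'^{\,rs}$. Now $rn<mn$ and $r(2m-r)<m^2<mn$, so $rs<mn$. A dyadic
decomposition with $K>mn$ shows that (\ref{lowrank}) is $O(R^{rs-mn})=o(1)$.
\qed

\medskip
This leads to a criterion for equidistribution in which Hecke operators play
no part.

\begin{proposition}\label{criterion}
Let $m$ be fixed, and let $f_j\in\cA_{\rho_j}$ satisfy $N(f_j)=1$. Suppose that
$(h_{f_j(L)})_j$ spreads for every $L\in\cL$. Then the forms $F_j=\Theta(f_j)$
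satisfy
$$\lim_{j\to\infty}\int\phi\,|F_j|^2\,d\mu=\int\phi\,d\mu$$
for every bounded continuous function $\phi$ on
$\Gamma\backslash\mathbf H_n$.
\end{proposition}

{\it Proof.} Let $\eta>0$. By (\ref{tail}) there is a finite set $\cM$ of
classes such that $\sum_{[M]\in\cM}N_M(f_j)\ge1-\eta$ for all $j$. For each
$M$ the sequence $(h_{B_j(M)})$ spreads, since $B_j(M)$ is a sum of finitely
many $f_j(L)$. Put $F_j'=\sum_{[M]\in\cM}F_{j,M}$. At every point we have
\begin{equation}\label{pointwise}
|F_j|^2\ge\operatorname{Re}\,\langle F_j',\,2\widetilde F_j-F_j'\rangle .
\end{equation}
We integrate the scalar product on the right against
$\psi(Y)e^{\pi i\tr(SX)}\,dX\,dY$, where $S$ is a fixed even symmetric matrix.

For $S=0$, formula (\ref{parseval}) and Lemma \ref{riemann}(b) show that the
integral is
$$\sum_{[M]\in\cM}N_M(f_j)\int\psi+o(1).$$

For $S\ne0$, the coefficient of $F_j'$ at $T=x^tx$ is paired with a coefficient
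at $T+S$. The latter vanishes unless $x$ lies in
$$\mathcal Z_S=\{x:\operatorname{rank}(x^tx+S)\le m\}.$$
This is a proper subvariety of $M_{m,n}$, defined over $\Q$. Indeed, after a
change of basis in $\R^n$ we may assume that $S_{m+1,m+1}\ne0$. For
$x=t\,(1_m,0)$ the leading minor of size $m+1$ of $x^tx+S$ is then a polynomial
in $t$ with leading term $S_{m+1,m+1}t^{2m}$.

By the Cauchy--Schwarz inequality, the absolute value of our integral is at
most
$$2\Bigl(\sum_{[M]\in\cM}I(h_{B_j(M)},\cX_M\cap\mathcal Z_S)\Bigr)^{1/2}
\Bigl(\iint\psi\,|F_j|^2\,dX\,dY\Bigr)^{1/2}.$$
The first factor tends to $0$ by Lemma \ref{riemann}(c). The second is bounded
by Proposition \ref{norm}, because the domain of integration is compact.

It now follows from (\ref{pointwise}), on letting $\eta\to0$, that
$$\liminf_{j\to\infty}\iint\tau(X)\psi(Y)\,|F_j|^2\,dX\,dY
\ge\iint\tau(X)\psi(Y)\,dX\,dY$$
for every trigonometric polynomial $\tau\ge0$. Every nonnegative continuous
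function of $(X,Y)$ with compact support is a uniform limit of sums of such
products $\tau\psi$, with supports in a fixed compact set. Moreover $d\mu$ is
$dX\,dY$ times a positive continuous function. Hence every vague limit $\mu'$
of the measures $|F_j|^2\,d\mu$ on $\Gamma\backslash\mathbf H_n$ satisfies
$\mu'\ge\mu$.

On the other hand these measures have total mass at most $1$, by Proposition
\ref{norm}. So $\mu'=\mu$ and the total masses tend to $1$. This gives the
convergence against bounded continuous functions. \qed

\medskip
It remains to show that Hecke eigenfunctions satisfy the hypothesis of this
criterion. The arithmetic input is the next proposition.

\begin{proposition}\label{nodiscrete}
Let $V=U\oplus U'$ be an orthogonal decomposition into nonzero rational
subspaces, and let $H=O(U)\times O(U')\subset G$. Let $\cH$ be any unitary
representation of $H$, and let $\varphi:\cL\to\cH$ be an $H$-equivariant Hecke
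eigenfunction with
$$\sum_{L\in H\backslash\cL}\|\varphi(L)\|^2<\infty .$$
Then $\varphi=0$.
\end{proposition}

{\it Proof.} Put $u=\dim U$ and $u'=\dim U'$. By symmetry we may assume that
$1\le u\le m/2$. Suppose that $\varphi(L_0)\ne0$. Choose an odd prime $p$ such
that $U_p$ and $U_p'$ have maximal Witt index and
$L_{0,p}=A\oplus\Lambda_0$ with self-dual lattices $A\subset U_p$,
$\Lambda_0\subset U'_p$. Any large prime that splits in a suitable
multiquadratic field will do. Implied constants may now depend on these data.

Let $\cB(V)$, $\cB(U)$, $\cB(U')$ be the sets of self-dual lattices in $V_p$,
$U_p$, $U'_p$. We identify $\cB(V)$ with the set of $L\in\cL$ that agree with
$L_0$ away from $p$. The stabilizer of $L_0[1/p]$ in $H$ has a subgroup of
finite index of the form $\Delta\times\Delta'$, where $\Delta\subset O(U)$ and
$\Delta'\subset O(U')$ are torsion free $p$-arithmetic groups. Since the forms
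are definite, these groups are discrete and cocompact in $O(U_p)$ and
$O(U_p')$. In particular $\Delta$, $\Delta'$ and $\Delta\times\Delta'$ act
freely on $\cB(U)$, $\cB(U')$ and $\cB(V)$ respectively. The function
$\|\varphi\|$ is square summable on
$\Omega=(\Delta\times\Delta')\backslash\cB(V)$.

For $L\in\cB(V)$ put $\delta(L)=\log_p[A:A\cap L]$. We first show that
\begin{equation}\label{decay}
b_l:=p^{-l(m-2)/2}\sum_{\substack{L\in\Delta'\backslash\cB(V)\\
\delta(L)=l}}\|\varphi(L)\|\longrightarrow0\qquad(l\to\infty).
\end{equation}
We have $b_l=\sum_{L\in\Omega}\|\varphi(L)\|\,w_l(L)$ with
$$w_l(L)=p^{-l(m-2)/2}\,\#\{\gamma\in\Delta:\delta(\gamma L)=l\}.$$
So it is enough to prove that $w_l\to0$ pointwise and that the $w_l$ are
bounded in $\ell^2(\Omega)$. For this we need three estimates.

Let $C\subset U_p$ be an integral lattice, and let $A_1\in\cB(U)$ satisfy
$[A_1:A_1\cap C]=p^l$. The lattice $A_2=C+(A_1\cap C^*)$ has dual
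$C^*\cap(A_1+C)=A_2$, so it is self-dual. Write $[A_2:C]=p^e$; the integer
$e=e(C)$ depends only on $C$. Since $A_1\cap A_2=A_1\cap C^*$ and
$[A_1:A_1\cap C^*]=[C:C\cap A_1]$, we have $\dist(A_1,A_2)=l-e$. In particular
$e\le l$. If $s(C)$ is the number of self-dual lattices containing $C$, then
(\ref{counts}) gives
\begin{equation}\label{est1}
\#\{A_1\in\cB(U):[A_1:A_1\cap C]=p^l\}\ll s(C)\,p^{(l-e)(u-2)} .
\end{equation}

Next we sum $s(C)$ over the $C$ with $[A:A\cap C]=p^l$ and $e(C)=e$. This sum
is at most the number of triples $(A_2,A_3,C)$ with $A_2,A_3\in\cB(U)$,
$\dist(A,A_2)=l-e$, $C\subset A_2\cap A_3$ and $[A_2:C]=p^e$. Sorting them by
$i=\dist(A_2,A_3)$ and using (\ref{counts}), we get
\begin{equation}\label{est2}
\sum_C s(C)\ll p^{(l-e)(u-2)}\sum_{i=0}^ep^{i(u-2)+(e-i)(u-1)}
\ll p^{(l-e)(u-2)+e(u-1)} .
\end{equation}

The third estimate is
\begin{equation}\label{est3}
\#\{L\in\Delta'\backslash\cB(V):L\cap U_p=C\}\ll p^{e(u'-1)} .
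\end{equation}
To prove it, write $L=gL_{0,p}$ with $g\in O(V_p)$. By Witt's theorem the map
$g\mapsto\iota=g^{-1}|_{U_p}$ identifies $O(U'_p)\backslash O(V_p)$ with the
variety of isometric embeddings $U_p\to V_p$, and
$L\cap U_p=\iota^{-1}(L_{0,p})$. Since $\Delta'$ is cocompact and acts freely,
the left side of (\ref{est3}) is a constant times the invariant measure of the
set of $\iota$ with $\iota^{-1}(L_{0,p})=C$.

Represent $\iota$ by a matrix $y\in M_{m,u}(\Q_p)$ with respect to bases of $A$
and $L_{0,p}$. The invariant measure is $|dy/d\operatorname{Gram}(y)|$. Passing
to a basis of $C$ replaces $y$ by $y'=yb$ with $|\det b|_p=p^{-e}$, and
$$|dy/d\operatorname{Gram}(y)|
=p^{e(m-u-1)}\,|dy'/d\operatorname{Gram}(y')| .$$
The condition on $\iota$ says that $y'$ is integral and has rank $u$ modulo
$p$. At such points the Gram map is a submersion modulo $p$. By Hensel's lemma
these $y'$ have measure at most $p^{u(u+1)/2}$. This proves (\ref{est3}).

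Now let $C=L\cap U_p$. The condition $\delta(\gamma L)=l$ means that
$A_1=\gamma^{-1}A$ is counted in (\ref{est1}). Hence
$$w_l(L)\ll s(C)\,p^{(l-e)(u-2)-l(m-2)/2}.$$
For fixed $L$ this is $O(p^{-l})$, because $u\le m/2$. Combining it with
(\ref{est2}) and (\ref{est3}), we find
\begin{align*}
\sum_{L\in\Omega}w_l(L)^2
&=p^{-l(m-2)/2}\sum_{\substack{L\in\Delta'\backslash\cB(V)\\
\delta(L)=l}}w_l(L)\\
&\ll p^{-l(m-2)}\sum_{e=0}^lp^{e(m-2)+2(l-e)(u-2)}
=\sum_{e=0}^lp^{(l-e)(2u-m-2)}\ll1 .
\end{align*}
This establishes (\ref{decay}).

\medskip
We now use the eigenvalue equation. The dual of $A$ inside $V_p$ is
$A^\sharp=A\oplus U'_p$. For $L\in\cB(V)$ the lattice $A+(L\cap A^\sharp)$ is
self-dual, by the same calculation as for $A_2$. It equals $A\oplus\pi(L)$,
where $\pi(L)\in\cB(U')$ is the projection of $L\cap A^\sharp$ to $U'_p$. By
duality $[L:L\cap A^\sharp]=p^{\delta(L)}$. For $\Lambda\in\cB(U')$, the lattice
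$L\cap(A\oplus\Lambda)$ is the inverse image of $\pi(L)\cap\Lambda$ in
$L\cap A^\sharp$. It follows that
\begin{equation}\label{gate}
\dist(L,A\oplus\Lambda)=\delta(L)+\dist(\pi(L),\Lambda).
\end{equation}

Define functions $g_l:\cB(U')\to\cH$ by the finite sums
$$g_l(\Lambda)=p^{-l(m-2)/2}
\sum_{\pi(L)=\Lambda,\ \delta(L)=l}\varphi(L).$$
The map $\pi$ is $\Delta'$-equivariant and $\Delta'$ acts freely on $\cB(U')$.
So the lattices in this sum are inequivalent under $\Delta'$, and
$\|g_l(\Lambda)\|\le b_l\to0$. Also $g_0(\Lambda)=\varphi(A\oplus\Lambda)$, so
that $g_0\ne0$.

Put $z=p^{m/2-1}t$ and $g(z)=\sum_lg_lz^l$. We compute the formal series
$$\sum_{L\in\cB(V)}\varphi(L)\,t^{\dist(L,A\oplus\Lambda)}$$
in two ways. Since $\varphi$ is an eigenfunction, it is $g_0(\Lambda)$ times
the series (\ref{heckeseries}) for $V_p$, evaluated at the Satake parameters
$\alpha_1,\dots,\alpha_{m/2}$ of $\varphi$. By (\ref{gate}) it is also the value
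at $\Lambda$ of the series (\ref{heckeseries}) for $U'_p$ applied to $g(z)$.
With $r=[u'/2]$ we obtain
\begin{equation}\label{quotient}
g(z)=\frac{\prod_{i=r+1}^{m/2}(1-p^{2i-m}z^2)}
{\prod_{i=1}^{m/2}(1-\alpha_iz)(1-\alpha_i^{-1}z)}\;\mathcal D(z)\,g_0,
\end{equation}
where
$$\mathcal D(z)=\prod_{i=1}^{r}(1-\beta_ip^{-u/2}z)(1-\beta_i^{-1}p^{-u/2}z)$$
is a polynomial with coefficients in the Hecke algebra of $O(U'_p)$.

Consider the scalar fraction in (\ref{quotient}) on the disc $|z|\le1$. Each
pair $\alpha_i^{\pm1}$ gives its denominator at least one zero there, and it
gives a double zero if $\alpha_i=\pm1$. The only zeros of the numerator in the
disc are simple zeros at $1$ and $-1$. So the fraction has at least $m/2$ poles
in the disc, counted with multiplicity. Let $\mathcal E(z)\in\C[z]$ be the monic
polynomial with these poles as its zeros.

For $\Lambda\in\cB(U')$ and $v\in\cH$, the series
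$\langle g(z)(\Lambda),v\rangle$ is a rational function whose Taylor
coefficients tend to $0$. It therefore has no pole in $|z|\le1$, and
$\mathcal E(z)$ divides $\langle(\mathcal D(z)g_0)(\Lambda),v\rangle$.
Consequently all coefficients of the remainder of $\mathcal D(z)$ modulo
$\mathcal E(z)$ annihilate $g_0$.

The annihilator of $g_0$ is a proper ideal of a finitely generated commutative
$\C$-algebra, so it lies in the kernel of a character. Thus there are values
$\beta_1,\dots,\beta_r\in\C^\times$ for which $\mathcal E(z)$ divides
$\mathcal D(z)$. But the two zeros $p^{u/2}\beta_i^{\pm1}$ have product
$p^u>1$, so at most one of them lies in the disc. This gives $m/2\le r$, which
is impossible because $u'<m$. \qed

\medskip
To apply this we have to restrict the vectors $v$ in the definition of
$\lambda_M$ to a finite set. Let $\sigma(x)$ be the least eigenvalue of $xx^t$.

\begin{lemma}\label{least}
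Uniformly in $\rho$, $P\in W_\rho$ and $0<\eta<1$ one has
$$\int_{\sigma(x)\le\eta}h_P(x)\,dx\ll\eta\,\|P\|^2 .$$
\end{lemma}

{\it Proof.} Suppose that $0<xx^t\le yy^t$. Then $x=ya$, where
$a=y^t(yy^t)^{-1}x$ has operator norm at most $1$. Since $\rho_0$ embeds in a
tensor power of the standard representation, $\rho_0(a^t)$ has norm at most
$1$ as well. Hence $\|P(x)\|\le\|P(y)\|$. So $\|P(x)\|^2=Q(xx^t)$ for a
function $Q$ that is nondecreasing on positive definite matrices.

The image of $h_P(x)\,dx$ under $x\mapsto S=xx^t$ has a density proportional to
$$Q(S)(\det S)^{(n-m-1)/2}e^{-2\pi\tr S}.$$
Since $n\ge m+1$, replacing $S$ by $S+t1_m$ with $0\le t<1$ multiplies this
density by at least $e^{-2\pi m}$. The translates by $i\eta1_m$, for integers
$0\le i<1/\eta$, of the set of $S$ with least eigenvalue in $(0,\eta]$ are
disjoint. That set therefore has mass at most $e^{2\pi m}\eta\,\|P\|^2$. \qed

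\begin{proposition}\label{spreading}
Let $m$ be fixed, and let $f_j\in\cA_{\rho_j}$ be Hecke eigenfunctions with
$\|f_j\|\ll1$ whose weights satisfy $k_1\to\infty$. Then $(h_{f_j(L)})_j$
spreads for every $L\in\cL$.
\end{proposition}

{\it Proof.} Suppose not. If $\sigma(x)>\eta$ and $|v^tx|\le R$, then
$|v|\le R\eta^{-1/2}$. By Lemma \ref{least} we can therefore pass to a
subsequence and find a single vector $v\in V\setminus\{0\}$, a lattice
$L_0\in\cL$ and constants $R_0,c_0>0$ such that
\begin{equation}\label{concentration}
\int_{|v^tx|\le R_0}h_{f_j(L_0)}(x)\,dx\ge c_0\qquad\text{for all }j .
\end{equation}

Let $\cH$ be the Hilbert space ultraproduct of the spaces
$L^2(M_{m,n}(\R),E_{\rho_j})$ along a nonprincipal ultrafilter. The group $G$
acts unitarily on $\cH$ by left translation. The sequences
$(f_j(L)(x)e^{-\pi|x|^2})_j$ define a $G$-equivariant map $f:\cL\to\cH$. The
eigenvalues of a fixed Hecke operator are bounded independently of $j$, so $f$
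is again a Hecke eigenfunction.

For a rational subspace $U\subset V$ let $x_U$ be the matrix obtained by
projecting the columns of $x$ orthogonally to $U\otimes\R$. Multiplication by
the indicator function of $\{|x_U|\le R\}$ defines an orthogonal projection on
$\cH$. As $R\to\infty$ these projections increase to a projection $\Pi_U$. For
any two subspaces $U_1,U_2$, the seminorms $|x_{U_1+U_2}|$ and
$\max(|x_{U_1}|,|x_{U_2}|)$ are equivalent. Hence
$$\Pi_{U_1}\Pi_{U_2}=\Pi_{U_1+U_2},\qquad
\gamma\,\Pi_U\gamma^{-1}=\Pi_{\gamma U}\quad(\gamma\in G).$$

By (\ref{concentration}) we have $\Pi_{\Q v}f(L_0)\ne0$. On the other hand
$\Pi_Vf(L)=0$ for all $L$. Indeed, a nonzero $P\in W_\rho$ is homogeneous of
degree $|\rho_0|$. So under the probability measure $\|P\|^{-2}h_P\,dx$ the
variable $2\pi|x|^2$ has the Gamma distribution with parameter
$|\rho_0|+mn/2$, and this parameter tends to infinity.

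Choose $U$ of maximal dimension such that $\varphi(L)=\Pi_Uf(L)$ does not
vanish identically. Then $0\ne U\ne V$. The map $\varphi$ is a Hecke
eigenfunction, and it is equivariant under the stabilizer
$H=O(U)\times O(U^\perp)$ of $U$.

By maximality, $\Pi_{U_1}\Pi_{U_2}f(L)=0$ for any two distinct subspaces
$U_1,U_2$ in the orbit $GU$. So for each $L$ the vectors $\Pi_{U_1}f(L)$,
$U_1\in GU$, are pairwise orthogonal. Since
$\|\varphi(\gamma^{-1}L)\|=\|\Pi_{\gamma U}f(L)\|$, Bessel's inequality gives
$$\sum_{L\in H\backslash\cL}\|\varphi(L)\|^2
\le\sum_{L\in G\backslash\cL}\ \sum_{U_1\in GU}\|\Pi_{U_1}f(L)\|^2
\le\sum_{L\in G\backslash\cL}\|f(L)\|^2<\infty .$$
This contradicts Proposition \ref{nodiscrete}. \qed

\medskip
We can now prove the conjecture for singular weights.

\begin{theorem}\label{main}
Let $F_j$ be nonzero Hecke eigenforms for $Sp_{2n}(\Z)$ whose weights satisfy
$2k_n<n$ and $k_1\to\infty$. Then the $F_j$ are square integrable, and
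$$\lim_{j\to\infty}\int\phi\,d\mu_{F_j}=\int\phi\,d\mu$$
for every bounded continuous function $\phi$ on
$\Gamma\backslash\mathbf H_n$.
\end{theorem}

{\it Proof.} We may discard the finitely many constant $F_j$. By (A) the
integer $m=2k_n$ takes only finitely many values, so we may assume that it is
fixed. By (A) and (B) we have $F_j=\Theta(f_j)$ with Hecke eigenfunctions
$f_j$. Square integrability follows from Proposition \ref{norm}. After
rescaling we have $N(f_j)=1$, and hence $\|f_j\|\ll1$. Propositions
\ref{spreading} and \ref{criterion} now give the assertion. \qed

\medskip
{\it Remark.} The Hecke condition cannot be dropped from Theorem \ref{main}.
Let $n\ge17$, let $\vartheta$ be the scalar theta series of $E_8$, and let
$F_j$ be eigenforms of norm $1$ with $k_n=4$ and $k_1\to\infty$. The forms
$\vartheta F_j$ have $k_n=8$, so their weights are singular. By the theorem,
the measures $|\vartheta F_j|^2\,d\mu$ converge vaguely to
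$|\vartheta|^2\,d\mu$. The function $|\vartheta|^2$ is not constant, since it
tends to infinity along $Z=it1_n$ as $t\to\infty$. Hence
$\mu_{\vartheta F_j}$ does not converge to $\mu$.

\medskip
{\it Remark.} Proposition \ref{nodiscrete} does not involve $n$. The remaining
steps use $m<n$ in an essential way, above all in Lemma \ref{riemann} and in
the fact that $\mathcal Z_S$ is a proper subvariety. The Fourier coefficients
of a cusp form are supported on matrices of full rank, and the argument does
not apply to them.

\end{document}
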